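\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}

\title{Short proofs for suspensions of even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS^kF$ be the $k$-uniform hypergraph formed from a graph $F$ by adding the same $k-2$ new vertices to all of its edges. Liu recently showed that, when $n$ is a power of four, the largest number of cliques $K^k_{k+1}$ in an $\cS^kC_4$-free hypergraph on $n$ vertices is
\[\frac{n^{k-1/2}}{(k+1)!}+O(n^{k-1}).\]
We give a one-page proof of Liu's lower bound, for all powers of two and with the same error term. We color the $(k+1)$-subsets of a finite plane that have no three collinear points, and show that every color class spans an $\cS^kC_4$-free hypergraph. The pigeonhole principle then replaces the enumeration in the original proof.

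We also show that for $k=3$ the leading term is correct for all $n$, and we give a direct proof of Liu's second theorem, that $\ex(n,\cS^kC_{2\ell})=\Theta(n^{k-1+1/\ell})$ for $\ell\in\{3,5\}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
For $k$-uniform hypergraphs $T$ and $H$, write $\ex(n,T,H)$ for the largest number of copies of $T$ in a $k$-uniform hypergraph on $n$ vertices with no copy of $H$. When $T$ is an edge, this is the Tur\'an number $\ex(n,H)$. For even cycles in graphs, Bondy and Simonovits~\cite{BS74} showed that
\begin{equation}
\label{eq:BS}
\ex(n,C_{2\ell})=O(n^{1+1/\ell})
\end{equation}
for each fixed $\ell\geq2$. This is sharp for $\ell\in\{2,3,5\}$; see Wenger~\cite{W91}. For the four-cycle, Reiman~\cite{R58} proved
\begin{equation}
\label{eq:Reiman}
\ex(n,C_4)\leq\frac{n^{3/2}}{2}+O(n).
\end{equation}
The polarity graphs of Brown~\cite{B66} and of Erd\H{o}s, R\'enyi, and S\'os~\cite{ERS66} attain the leading term. They also show that $\ex(n,K_3,C_4)=(1+o(1))n^{3/2}/6$; see~\cite{AS16}.

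These questions have natural versions in every uniformity $k\geq2$. The suspension $\cS^kF$ of a graph $F$ has the edges $L\cup e$ with $e\in E(F)$, where $L$ is one set of $k-2$ new vertices. The \emph{link} of a $(k-2)$-set $L$ in a $k$-uniform hypergraph is the graph of all pairs $e$ for which $L\cup e$ is an edge. Thus a hypergraph is $\cS^kC_{2\ell}$-free exactly when all of its links are $C_{2\ell}$-free.

Mubayi~\cite{M02} proved that $\ex(n,\cS^kC_4)=(1+o(1))n^{k-1/2}/k!$. Liu~\cite{L26} went on to count copies of $K^k_{k+1}$, the complete $k$-uniform hypergraph on $k+1$ vertices. Here the upper bound is easy. Each copy gives a triangle in $\binom{k+1}{3}$ links, and the triangles of a $C_4$-free graph are edge-disjoint. So~\eqref{eq:Reiman} gives
\begin{equation}
\label{eq:upper}
\ex(n,K^k_{k+1},\cS^kC_4)\leq\frac{\binom{n}{k-2}}{\binom{k+1}{3}}\cdot\frac{\ex(n,C_4)}{3}\leq\frac{n^{k-1/2}}{(k+1)!}+O(n^{k-1}).
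\end{equation}
The main theorem of~\cite{L26} is the following lower bound, which matches~\eqref{eq:upper} at powers of four.

\begin{theorem}[Liu~\cite{L26}]
\label{thm:C4}
For all integers $k,m\geq2$ and $n=2^m$,
\[\ex(n,K^k_{k+1},\cS^kC_4)\geq\frac{n^{k-1/2}}{\lambda(k+1)!}-n^{k-1},\]
where $\lambda=1$ for even $m$ and $\lambda=\sqrt2$ for odd $m$.
\end{theorem}

Liu builds the hypergraph from $(k+1)$-sets, called blocks, in a plane of characteristic two. A block must satisfy two equations, and each of its $(k-2)$-subsets must fail a third. Most of the proof goes into counting the blocks. One counts the solutions of the two equations, removes those with repeated points, counts the forbidden $(k-2)$-sets, and then bounds the number of extensions of each by a case analysis.

Our purpose is to prove Theorem~\ref{thm:C4} without this enumeration. Two observations make this possible. First, the condition on $(k-2)$-subsets says precisely that no three points of a block are collinear. In this form it makes no reference to the two equations, and it holds for almost all $(k+1)$-sets. Second, once it is imposed, the right-hand sides of the two equations can be arbitrary. We may therefore take the most popular right-hand sides, and no solutions need to be counted.

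The two equations, and the identity~\eqref{eq:key} that explains them, come from~\cite{L26}. Sorting sets by a sum and keeping the largest class is the method that Graham and Sloane~\cite{GS80} used for constant weight codes. Our proof of Theorem~\ref{thm:C4} assumes no result from either paper. It also gives Liu's bound for general $n$, with no need for random sampling.

\begin{corollary}[Liu~\cite{L26}]
\label{cor:C4}
For all integers $k,n\geq2$,
\[\ex(n,K^k_{k+1},\cS^kC_4)\geq\frac{n^{k-1/2}}{2^{2-3/(k+1)}(k+1)!}-n^{k-1}.\]
\end{corollary}

Liu suspects that the factor $2^{2-3/(k+1)}$ can be removed asymptotically. A separate short construction confirms this for $k=3$. We do not settle the case $k\geq4$.

\begin{proposition}
\label{prop:k3}
As $n\to\infty$ through all integers, $\ex(n,K^3_4,\cS^3C_4)=(1+o(1))n^{5/2}/24$.
\end{proposition}

The second main result of~\cite{L26} concerns longer cycles. Its case $k=\ell=3$ is due to Mukherjee~\cite{M24}.

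\begin{theorem}[Liu~\cite{L26}]
\label{thm:C6C10}
If $k\geq2$ and $\ell\in\{3,5\}$, then $\ex(n,\cS^kC_{2\ell})=\Theta(n^{k-1+1/\ell})$.
\end{theorem}

Here the simplification is more modest, and we keep Liu's hypergraph. The original proof changes coordinates to identify each link with a Wenger graph, and then quotes~\cite{W91}. We instead sum the defining equation around a cycle and finish with the Vandermonde argument for Wenger graphs, as presented by Conlon~\cite{C21}.

Section~\ref{sec:C4} contains the proofs of Theorem~\ref{thm:C4} and Corollary~\ref{cor:C4}. Proposition~\ref{prop:k3} is proved in Section~\ref{sec:k3}, and Theorem~\ref{thm:C6C10} in Section~\ref{sec:C6C10}. The three sections are independent.

\section{Cliques in $\cS^kC_4$-free hypergraphs}
\label{sec:C4}
We define a coloring in Section~\ref{sec:construction} and count the colored sets in Section~\ref{sec:counting}. The theorem and its corollary then follow in Sections~\ref{sec:proof_thm} and~\ref{sec:proof_cor}.

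\subsection{The arc-coloring construction}
\label{sec:construction}
Let $k\geq2$, $m\geq1$, and $1\leq n\leq2^m$ be integers, and put $q=2^{\lceil m/2\rceil}$. Choose an additive subgroup $\Gamma$ of $\F_q^2$ of order $2^m$, and any set $V\subseteq\Gamma$ of $n$ points. For Theorem~\ref{thm:C4} we only need $V=\Gamma$.

An \emph{arc} will mean a set of $k+1$ points of $V$, no three of which are collinear. For $x=(x_1,x_2)\in\F_q^2$ put $Q(x)=x_1x_2$, and give each set $X\subseteq V$ the \emph{color}
\[c(X)=\sum_{x\in X}\bigl(x,Q(x)\bigr)\in\Gamma\times\F_q.\]
For a color $\gamma$, let $H_\gamma$ be the hypergraph on $V$ whose edges are the $k$-subsets of the arcs of color $\gamma$.

\begin{lemma}
\label{lem:free}
For every color $\gamma$, the hypergraph $H_\gamma$ is $\cS^kC_4$-free.
\end{lemma}

\begin{proof}
In characteristic two, the determinant $[x,y]=x_1y_2+x_2y_1$ is symmetric, and
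\[Q(x+y)=Q(x)+Q(y)+[x,y].\]
Fix a $(k-2)$-set $L\subseteq V$, write $\gamma-c(L)=(s,t)$, and put $d=Q(s)+t$. If $\{x,y\}$ is an edge of the link of $L$, then $L\cup\{x,y,z\}$ is an arc of color $\gamma$ for some $z$. Hence $x+y+z=s$ and $Q(x)+Q(y)+Q(z)=t$, so
\begin{equation}
\label{eq:key}
[x+s,y+s]=[y+z,x+z]=[x,y]+[x,z]+[y,z]=Q(s)+t=d.
\end{equation}
As $x,y,z$ are not collinear, $d=[y+z,x+z]\neq0$.

Thus the neighbors of a non-isolated vertex $x$ lie on the line $\{y:[x+s,y+s]=d\}$. Distinct vertices give distinct lines, because a line missing $s$ has only one equation of the form $[u,y+s]=d$. Two lines share at most one point, so the link is $C_4$-free.
\end{proof}

\subsection{Counting arcs}
\label{sec:counting}
A union bound is all we need.

\begin{lemma}
\label{lem:count}
There are at least $\dfrac{n^{k+1}}{(k+1)!}-qn^k$ arcs.
\end{lemma}

\begin{proof}
At most $n^2+qn^2\leq2qn^2$ triples in $V^3$ lie on a line, since either the first two entries coincide or the third lies on the line through them. So at most $2\binom{k+1}{3}qn^k\leq(k+1)!\,qn^k$ tuples in $V^{k+1}$ have three entries on a line. Every other tuple has distinct entries and is one of the $(k+1)!$ orderings of an arc.
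\end{proof}

\subsection{Proof of Theorem~\ref{thm:C4}}
\label{sec:proof_thm}
Each arc of color $\gamma$ spans a copy of $K^k_{k+1}$ in $H_\gamma$, and there are $2^mq=2^{\lceil3m/2\rceil}$ colors. Taking the most popular color, Lemmas~\ref{lem:free} and~\ref{lem:count} give
\begin{equation}
\label{eq:main}
\ex(n,K^k_{k+1},\cS^kC_4)\geq\frac{n^{k+1}}{2^{\lceil3m/2\rceil}(k+1)!}-n^{k-1}\qquad\text{for all }1\leq n\leq2^m.
\end{equation}
When $n=2^m$, we have $2^{\lceil3m/2\rceil}=\lambda n^{3/2}$, and this is the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:C4}}
\label{sec:proof_cor}
Choose $m$ with $2^m\leq n<2^{m+1}$. Apply~\eqref{eq:main} to $2^m$ vertices, adding isolated vertices afterwards, and also to $n$ vertices with $m+1$ in place of $m$. This gives
\[(k+1)!\left(\ex(n,K^k_{k+1},\cS^kC_4)+n^{k-1}\right)\geq\max\left\{\frac{2^{m(k+1)}}{2^{\lceil3m/2\rceil}},\ \frac{n^{k+1}}{2^{\lceil3(m+1)/2\rceil}}\right\}.\]
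Let $\theta=(k-1/2)/(k+1)$, so that $1/2\leq\theta<1$. The maximum is at least the geometric mean of the two terms with weights $1-\theta$ and $\theta$. This mean is $n^{k-1/2}/2^{2\theta}$ for even $m$ and $n^{k-1/2}/2^{\theta+1/2}$ for odd $m$. Since $\theta+1/2\leq2\theta=2-3/(k+1)$, the corollary follows.\qed

\section{Tetrahedra in $\cS^3C_4$-free hypergraphs}
\label{sec:k3}
In this section we prove Proposition~\ref{prop:k3}. The vertex set is the sphere that Brown~\cite{B66} used to construct $K_{3,3}$-free graphs, and each link embeds in a polarity graph.

\begin{proof}[Proof of Proposition~\ref{prop:k3}]
By~\eqref{eq:upper}, only the lower bound is needed. The prime number theorem for arithmetic progressions gives a prime $q\equiv3\pmod4$ with $(1-o(1))\sqrt n\leq q\leq\sqrt n$. Let $S=\{x\in\F_q^3:x\cdot x=1\}$. As $-1$ is not a square, $x_2^2+x_3^2$ is the norm form of $\F_{q^2}$, which takes the value zero once and every other value $q+1$ times. Hence $|S|=2+(q-2)(q+1)=q^2-q\leq n$.

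No three points of $S$ are collinear. Otherwise there are $x\in S$ and $u\neq0$ with $x+\mu u\in S$ for three values of $\mu$, which forces $u\cdot u=u\cdot x=0$. Extend $u$ to a basis $u,v$ of $x^\perp$. The Gram determinant of the basis $x,u,v$ is then $-(u\cdot v)^2=\det(x,u,v)^2\neq0$, making $-1$ a square.

Call a $4$-subset of $S$ a \emph{block} if its sum is zero and it contains no pair $\{x,-x\}$. Let $r(v)$ count the pairs $(x,y)\in S^2$ with $x+y=v$. Since $S=-S$, the number of zero-sum quadruples in $S^4$ is $\sum_vr(v)^2$, which is at least $|S|^4/q^3$ by Cauchy--Schwarz. At most $12|S|^2$ of them have two equal or opposite entries. So there are at least $(1-o(1))n^{5/2}/24$ blocks.

Let $H$ consist of all triples contained in a block, and consider the link of a vertex $w$. In it $-w$ is isolated. If $\{x,y\}$ is an edge, then $w+x+y\in S$, and expanding $(w+x+y)\cdot(w+x+y)=1$ gives
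\[(x+w)\cdot(y+w)=0.\]
For distinct $x,x'\in S\setminus\{-w\}$, the vectors $x+w$ and $x'+w$ are linearly independent, because $-w,x,x'$ are not collinear. Their common neighbors therefore lie on one line through $-w$, and this line contains at most one further point of $S$. Thus $H$ is $\cS^3C_4$-free, and each block spans a copy of $K^3_4$ in it.
\end{proof}

\section{Edges in $\cS^kC_6$-free and $\cS^kC_{10}$-free hypergraphs}
\label{sec:C6C10}
We recall Liu's hypergraph, examine its links directly, and deduce Theorem~\ref{thm:C6C10}.

\subsection{Summing around a cycle}
Let $k\geq2$ and $\ell\in\{3,5\}$, let $q$ be a prime power, and write $\nu(t)=(t,t^2,\dots,t^{\ell-1})$. Take disjoint copies $V_1,\dots,V_k$ of $\F_q\times\F_q^{\ell-1}$. In the $k$-partite hypergraph $W$, vertices $(t_i,u_i)\in V_i$, for $1\leq i\leq k$, form an edge when
\begin{equation}
\label{eq:W}
\sum_iu_i=\sum_{i<j}t_i\,\nu(t_j).
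\end{equation}
Any $k-1$ vertices from distinct classes, together with a first coordinate in the remaining class, determine exactly one edge. In particular, $W$ has $q^{(k-1)\ell+1}$ edges.

\begin{lemma}
\label{lem:W}
Every link of $W$ is $C_{2\ell}$-free.
\end{lemma}

\begin{proof}
The edges of a non-empty link run between two classes $V_a$ and $V_b$, where $a<b$. The only term of~\eqref{eq:W} that involves both classes is $t_a\nu(t_b)$. So there are functions $f$ and $g$, depending on the link, such that adjacent vertices $x\in V_a$ and $y\in V_b$ with first coordinates $\alpha$ and $\beta$ satisfy $\alpha\,\nu(\beta)=f(x)+g(y)$.

Suppose that $x_1y_1\dots x_\ell y_\ell$ is a cycle in the link, with $x_r\in V_a$ and indices modulo $\ell$. Let $\alpha_r$ and $\beta_r$ be the first coordinates of $x_r$ and $y_r$. Distinct neighbors of a vertex have distinct first coordinates, so $\alpha_r\neq\alpha_{r+1}$ and $\beta_r\neq\beta_{r+1}$. The two edges at $y_r$ give $(\alpha_r-\alpha_{r+1})\nu(\beta_r)=f(x_r)-f(x_{r+1})$. Summing over $r$, and using $\sum_r(\alpha_r-\alpha_{r+1})=0$ for the first coordinate, we get
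\[\sum_{r=1}^{\ell}(\alpha_r-\alpha_{r+1})\bigl(1,\beta_r,\dots,\beta_r^{\ell-1}\bigr)=0.\]
The distinct vectors in this sum are linearly independent by the Vandermonde determinant, so each value $\beta_r$ occurs at least twice. As $\ell\leq5$, there are at most two values. Then $r\mapsto\beta_r$ is a proper $2$-coloring of a cycle of odd length $\ell$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C6C10}}
Summing~\eqref{eq:BS} over all $\binom{n}{k-2}$ links gives the upper bound. For the lower bound, let $n$ be large and let $q$ be the largest power of two with $kq^\ell\leq n$. Then $W$ has at most $n$ vertices and $q^{(k-1)\ell+1}=\Omega(n^{k-1+1/\ell})$ edges, and it is $\cS^kC_{2\ell}$-free by Lemma~\ref{lem:W}.\qed

\end{document}
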